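\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}

\title[A partition theorem for the determinantal matroid]{A partition theorem for the algebraic matroid of the determinantal variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsakiris gave a sufficient condition, in the form of a partition of the columns, for a set of entries to be a base of the algebraic matroid of $m\times n$ matrices of rank at most $r$. We enlarge the class of admissible parts so that, in characteristic zero or large characteristic, the condition becomes necessary as well. For each corank $s=m-r$ finitely many kinds of parts suffice, whatever $m$ and $n$ are. They have at most $2^{O(s)}s^{s/2}$ columns, and the constant $1/2$ in the exponent is optimal. We deduce a deterministic polynomial time algorithm for the rank function in every fixed corank, and we describe the bases in corank four by explicit inequalities in every characteristic. Earlier results of these two kinds stop at corank three.
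\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{The determinantal variety}
Fix an infinite field $k$ and integers $0<r<\min\{m,n\}$, and write $[m]=\{1,\dots,m\}$. The $(r+1)$-minors of an $m\times n$ matrix of variables $Z=(z_{ij})$ generate a prime ideal $I_{r+1}(Z)$ of $k[Z]$ \cite{BV88}. It defines the variety $\M(r,m\times n)$ of matrices of rank at most $r$, whose dimension is $r(m+n-r)$. This paper is about the sets of entries that determine a general point of the variety up to finitely many choices.

\begin{notation}
We call $s=m-r$ the \emph{corank}. We do not assume $m\le n$, so by transposition all results also apply with $n-r$ in place of $m-r$.
\end{notation}

\subsection{The algebraic matroid}
A set $\Omega\subset[m]\times[n]$ is independent in the algebraic matroid of $\M(r,m\times n)$ if the $z_{ij}$ with $(i,j)\in\Omega$ are algebraically independent modulo $I_{r+1}(Z)$. The bases are the independent sets of size $r(m+n-r)$. They are the minimal observation patterns for which a generic matrix of rank $r$ has finitely many completions of rank $r$ \cite{SC10,KTT15}.

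\begin{notation}
Following \cite{Tsa24}, we put $\omega_j=\{i:(i,j)\in\Omega\}$ and $\Omega_\J=\Omega\cap([m]\times\J)$ for $\J\subset[n]$. We call $A_j=[m]\setminus\omega_j$ the \emph{missing set} of column $j$.
\end{notation}

\subsection{Known facts}
For $r=1$ the bases are the spanning trees of $K_{m,n}$ \cite{SC10}. For $r=2$ Bernstein \cite{Ber17} described them by means of acyclic orientations.

For arbitrary $r$, Tsakiris \cite{Tsa24} calls $\Omega_\J$ a \emph{relaxed $(\nu,r,m)$-SLMF} (support of a linkage matching field) if
\begin{equation}\label{eq:SLMF}
\sum_{j\in\J}\max\{\#(\omega_j\cap\I)-r,0\}\le\nu(\#\I-r)
\end{equation}
for all $\I\subset[m]$ with $\#\I>r$, with equality for $\I=[m]$. His main theorem says that a set $\Omega$ of size $r(m+n-r)$ is a base if its columns can be partitioned into $r$ relaxed $(1,r,m)$-SLMF's. He also proved that every base is a relaxed $(r,r,m)$-SLMF, and that either condition characterizes the bases if $r=1$ or $s\le2$. Nicklasson \& Tsakiris \cite{NT25} showed that in general neither does, and found further families of bases and of dependent sets.

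Brakensiek, Dhar, Gao, Gopi \& Larson \cite{BDGGL24} settled the case $s\le3$. There they characterized the matroid by inequalities, showed that the characteristic plays no role, and computed the rank function in deterministic polynomial time. Brakensiek, Chen, Dhar \& Zhang \cite{BCDZ25} gave an algorithm conditional on a conjecture of Mason, which Tyomkyn \cite{Tyo26} has since disproved. We know of no earlier combinatorial characterization, and no deterministic polynomial time algorithm, for any fixed corank $s\ge4$.

\subsection{Results of this paper}
We replace relaxed $(1,r,m)$-SLMF's by the following larger class of parts.

\begin{definition}\label{dfn:block}
Let $\J\subset[n]$ and let $\nu\ge0$ be an integer. Suppose that $\#\omega_j\ge r$ for $j\in\J$ and $\sum_{j\in\J}(\#\omega_j-r)=\nu s$. Take vectors of variables $u_i$ of length $s$ and $y_j$ of length $\nu$. The equations
\[
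u_i\cdot w_j=0\quad(j\in\J,\ i\in A_j),\qquad\sum_{j\in\J}w_j\otimes y_j=0
\]
form a square linear system in unknown vectors $w_j$ of length $s$. Let $D_\J\in\mathbb Z[u,y]$ be its determinant. We call $\Omega_\J$ a \emph{block of weight $\nu$} if $D_\J$ is non-zero in $k[u,y]$. An \emph{atom} is a non-empty block whose columns cannot be partitioned into two non-empty blocks.
\end{definition}

For given $s$ and $k$, being a block is a property of the hypergraph $(A_j)_{j\in\J}$ alone. It does not involve $r,m,n$ or the other columns. The blocks of weight $1$ are the relaxed $(1,r,m)$-SLMF's with at least $r$ entries in each column. Thus the theorem of Tsakiris is the case of part (a) below in which all weights equal $1$ (Remark \ref{rem:SLMF}). Put
\[
R(s)=20\,s^{15}\,8^s\,s^{s/2}.
\]

\begin{theorem}\label{thm:main}
For every $s$ there is an integer $p(s)$ such that the following holds whenever $m-r=s$ and $\#\Omega=r(m+n-r)$.
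\begin{enumerate}
\item[(a)] If there is a partition $[n]=\bigcup_\ell\J_\ell$ with every $\Omega_{\J_\ell}$ a block, then $\Omega$ is a base of the algebraic matroid of $\M(r,m\times n)$.
\item[(b)] Suppose that $\operatorname{char}k=0$ or $\operatorname{char}k>p(s)$. Then $\Omega$ is a base if and only if there is such a partition in which every block has weight at most $R(s)$. The matroid is the same for all these fields.
\end{enumerate}
\end{theorem}

An atom of weight $0$ is a single column, and an atom of weight $\nu>0$ has at most $\nu s$ columns. So each corank has a finite, computable list of hypergraphs with the following property: for all $r$ and $n$, a set of $r(m+n-r)$ entries is a base exactly when its hypergraph of missing sets is an edge-disjoint union of copies of members of the list. The copies may share vertices in any way.

The exponent in $R(s)=s^{(1/2+o(1))s}$ cannot be lowered.

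\begin{proposition}\label{prp:lower}
Over any $k$ and for every $s$ there is a base in corank $s$ such that each partition of its columns into blocks has a block of weight at least $s^{(1/2-o(1))s}$.
\end{proposition}

Partitioning a hypergraph into copies of given ones is NP-hard in general, but the partitions of Theorem \ref{thm:main} can be found efficiently.

\begin{proposition}\label{prp:algorithm}
For $k$ as in Theorem \ref{thm:main}(b), a deterministic algorithm computes the matroid rank of any $\Omega\subset[m]\times[n]$ in time $f(s)(mn)^{O(1)}$. Here $f$ is a computable function and the exponent is an absolute constant. If $\Omega$ is a base, the algorithm also partitions it into atoms.
\end{proposition}

In the first corank left open by \cite{BDGGL24} we obtain a closed form, with no condition on the characteristic. The sets $A_j$ are counted with multiplicity.

\begin{proposition}\label{prp:four}
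Let $r=m-4$ and $\#\Omega=r(m+n-r)$. Then $\Omega$ is a base if and only if $\#A_j\le4$ for all $j$ and the following hold.
\begin{enumerate}
\item Every $3$-element subset of $[m]$ contains at most $r$ of the $A_j$.
\item For every $L\subset[m]$ and every partition of $[m]\setminus L$ into non-empty sets $P_l$, such that $2\#L+\sum_l(\#P_l-1)\le4$ and $\#L+\#P_l\le3$ for all $l$,
\[
\sum_{j\in[n]}\min\big\{2,\ \#\{l:P_l\cap A_j\ne\emptyset\}\big\}\ge2(n-r).
\]
\item For every family $\mathcal C$ of subsets of $[m]$ of size at most $4$ with $\sum_{C\in\mathcal C}(4-\#C)\le3$, at most $n-r$ of the $A_j$ contain a member of $\mathcal C$.
\end{enumerate}
\end{proposition}

For $s\ge5$ we do not give a closed form, and we do not know whether the equivalence in Theorem \ref{thm:main}(b) holds in small characteristic. That restriction enters only through the Jacobian criterion. For the corresponding linear matroids it is not needed (Remark \ref{rem:birigidity}).

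The proof of Theorem \ref{thm:main} works with an arrangement of subspaces of an $s$-dimensional space, one subspace for each column. A large block is first written as a fractional combination of small blocks in which columns may be repeated. We then choose one of these and exchange its repeated columns for distinct ones, in such a way that the unused columns still form a block.

Several ingredients have precedents. Tight subspaces and their flags are standard in the study of Brascamp--Lieb polytopes \cite{BCCT08,Val10}. The dimension count in Lemma \ref{lem:family} is in the spirit of Popa \& Roth \cite{PR03}, and Lemma \ref{lem:multiple} is a simple relative of the degree bounds of Derksen \& Makam \cite{DM17}. The device of extracting successive bases is familiar from Nagamochi \& Ibaraki \cite{NI92}. For coordinate subspaces our problem is that of indecomposable regular hypergraphs \cite{AB86,AV97}. In characteristic zero the mere existence of a bound on atoms can also be derived from the finiteness and polarization theorems of Hilbert and Weyl, along the lines of Example \ref{ex:three}.

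\subsection{Organization}
Section \ref{sec:prelim} translates the problem into one about subspace arrangements. Section \ref{subsec:basic} contains seven lemmas, Section \ref{subsec:main} the proof of Theorem \ref{thm:main}, and Sections \ref{subsec:lower}--\ref{subsec:four} the proofs of Propositions \ref{prp:lower}--\ref{prp:four}. Examples are in Section \ref{sec:examples}.

\section{Preliminaries: arrangements of subspaces}\label{sec:prelim}

\subsection{Conventions}
Let $K$ be an algebraically closed field of infinite transcendence degree over $k$, and let $U=K^s$. An \emph{arrangement} is a finite family $(W_j)_{j\in\J}$ of subspaces of $U$, possibly with repetitions. We refer to it by its index set $\J$. Its \emph{weight} is $\nu(\J)=\frac1s\sum_{j}\dim W_j$. For a subspace $F\subset U$ put
\begin{align*}
\theta_j(F)&=\tfrac1s\dim W_j\cdot\dim F-\dim(W_j\cap F),\\
\theta_\J(F)&=\sum_{j\in\J}\theta_j(F)=\nu(\J)\dim F-\sum_{j\in\J}\dim(W_j\cap F).
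\end{align*}
We call $\J$ \emph{semistable} if $\theta_\J(F)\ge0$ for all $F$, and we call $F$ \emph{tight} if $\theta_\J(F)=0$. The subspaces $0$ and $U$ are always tight. For $x\in\mathbb R^\J$ we put $\nu(x)=\frac1s\sum x_j\dim W_j$ and $\theta_x=\sum x_j\theta_j$, and use the same terms. A non-negative integer vector $x$ also stands for the arrangement with $x_j$ copies of $W_j$.

Since $(W_j\cap F)+(W_j\cap G)\subset W_j\cap(F+G)$, the number
\[
\delta_j(F,G)=\theta_j(F)+\theta_j(G)-\theta_j(F+G)-\theta_j(F\cap G)
\]
is a non-negative integer. In particular $\theta_\J$ is submodular.

Consider a flag $0=C_0\subsetneq\dots\subsetneq C_q=U$, and put $s_i=\dim C_i/C_{i-1}$. The \emph{type} of $W_j$ is the vector with entries
\[
g_{ij}=\dim(W_j\cap C_i)-\dim(W_j\cap C_{i-1})\in\{0,\dots,s_i\},\qquad i\in[q].
\]
There are at most $\prod(s_i+1)\le2^s$ types. We call $F$ \emph{adapted} to the flag if $C_{i-1}+(F\cap C_i)$ equals $C_{i-1}$ or $C_i$ for each $i$, and we let $I(F)$ be the set of $i$ for which it equals $C_i$. If $F$ is adapted and $\delta_j(C_{i-1},F\cap C_i)=0$ for all $i$, then summing $\theta_j(F\cap C_i)-\theta_j(F\cap C_{i-1})$ over $i$ gives
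\begin{equation}\label{eq:flag}
\theta_j(F)=\sum_{i\in I(F)}\big(\theta_j(C_i)-\theta_j(C_{i-1})\big).
\end{equation}
The right side depends on $W_j$ only through its type.

\subsection{Blocks and the Jacobian criterion}
Let $\J$ have integer weight $\nu$. Each $y\in(K^\nu)^\J$ gives a linear map between spaces of equal dimension,
\[
\mu_y:\bigoplus_{j\in\J}W_j\longrightarrow U\otimes K^\nu,\qquad(w_j)\mapsto\sum_jw_j\otimes y_j.
\]
We call $\J$ a \emph{block} if some $\mu_y$ is bijective, and we call such a $y$ a \emph{witness}. A general $y$ is then a witness. Atoms are defined as before.

Fix $u_1,\dots,u_m\in U^*$ whose coordinates are algebraically independent over $k$. The \emph{arrangement of $\Omega$} is
\[
W_j=\{w\in U:u_i(w)=0\text{ for all }i\in A_j\},\qquad j\in[n].
\]
Here $\dim W_j=\max\{\#\omega_j-r,0\}$. So $\Omega_\J$ is a block in the sense of Definition \ref{dfn:block} if and only if $\#\omega_j\ge r$ for $j\in\J$ and $(W_j)_{j\in\J}$ is a block. The next statement is a form of the usual Jacobian description of the matroid; compare \cite{SC10,KTT15,BDGGL24}.

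\begin{proposition}\label{prp:jacobian}
Let $\#\Omega=r(m+n-r)$. If $\Omega$ is a block over $k$, then it is a base over $k$. If $\Omega$ is a base over $k$, then it is a block over fields of characteristic zero.
\end{proposition}

\begin{proof}
Take $b_i,y_j\in K^r$ with algebraically independent coordinates. Then $k[Z]/I_{r+1}(Z)$ is isomorphic to the $k$-algebra generated by the $z_{ij}=b_i\cdot y_j$. Let $S\subset K^m$ be the column space of the matrix with rows $b_i$. For a matrix $(c_{ij})$ supported on $\Omega$, the relation $\sum c_{ij}\,dz_{ij}=0$ says that its columns $c_j$ lie in $S^\perp$ and that $\sum c_j\otimes y_j=0$.

Since $S$ is generic, $S^\perp$ is the column space of an $m\times s$ matrix with entries algebraically independent over $k(y)$. We may take its rows to be the $u_i$. Then $c_j=(u_i(w_j))_i$ for a unique $w_j\in W_j$. Hence the $dz_{ij}$, $(i,j)\in\Omega$, are independent if and only if the map $\bigoplus W_j\to U\otimes K^r$ given by $y$ is injective. Now $\sum\dim W_j\ge\sum(\#\omega_j-r)=rs$, with equality exactly when all $\#\omega_j\ge r$. So injectivity means that $\Omega$ is a block.

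Independence of the differentials implies algebraic independence, and the converse holds in characteristic zero. Finally, if $\Omega$ is dependent in characteristic zero, then the $b_i\cdot y_j$ with $(i,j)\in\Omega$ satisfy a relation with coprime integer coefficients. This relation shows that $\Omega$ is dependent over every $k$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Basic facts}\label{subsec:basic}
The lemmas of this section hold for all arrangements and in every characteristic. For a subspace $W$ of dimension $d$, let $[W]\in\bigwedge^dU$ be a Pl\"ucker vector of $W$.

\begin{lemma}\label{lem:elementary}
\begin{enumerate}
\item[(i)] Blocks are semistable, and a disjoint union of blocks is a block.
\item[(ii)] Let $W$ be a member of a block, and suppose that $[W]$ lies in the span of $[W'_1],\dots,[W'_c]$, where $\dim W'_l=\dim W$. Then replacing this member by a suitable $W'_l$ gives a block.
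\item[(iii)] Let $\J$ be semistable and let $F\ne0,U$ be tight. The arrangements $(W_j\cap F)$ in $F$ and $((W_j+F)/F)$ in $U/F$ are semistable of weight $\nu(\J)$. If both are blocks, so is $\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A witness embeds $\bigoplus(W_j\cap F)$ in $F\otimes K^\nu$. If $y$ and $y'$ are witnesses for two blocks, the vectors $(y_j,0)$ and $(0,y'_j)$ form a witness for their union.

(ii) For a fixed witness $y$, the determinant of $\mu_y$ is a linear function of $[W]$.

(iii) Tightness gives the claim about weights. The function $\theta$ of the first arrangement is the restriction of $\theta_\J$, and that of the second takes $G/F$ to $\theta_\J(G)$. If both are blocks, a general $y$ is a witness for both. Then $\mu_y$ is block triangular with invertible diagonal blocks.
\end{proof}

\begin{remark}\label{rem:SLMF}
For a block $\Omega_\J$ and $F=\bigcap_{i\notin\I}\ker u_i$, the inequality $\theta_\J(F)\ge0$ is \eqref{eq:SLMF}. So a block of weight $\nu>0$ is a relaxed $(\nu,r,m)$-SLMF. Conversely, if $\Omega_\J$ is a relaxed $(1,r,m)$-SLMF and $S$ is generic, then $S^\perp$ has a basis of vectors each supported on some $\omega_j$ with $j\in\J$ \cite[Lemma 9 and Section 2.3]{Tsa24}. Hence $U=\bigoplus_{j\in\J}W_j$. The hypothesis of \cite[Theorem 1]{Tsa24} also forces $\#\omega_j\ge r$ for all $j$, by counting entries. It therefore amounts to a partition into blocks of weight $1$.
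\end{remark}

\begin{lemma}\label{lem:family}
Let $\J$ be an arrangement of integer weight $\nu$ that is not a block, let $\J'$ be any arrangement, and put $Y=(K^\nu)^\J$. There are $0<a<s$ and an irreducible locally closed set $\Sigma\subset\Gr(a,U)$, on which $\dim(W_j\cap F)$ is constant for each $j\in\J\sqcup\J'$, such that
\[
X=\{(F,w,y):F\in\Sigma,\ y\in Y,\ w\in\ker\mu_y,\ \Span(w_j:j\in\J)=F\}
\]
is irreducible and dominates $Y$. The general fiber has dimension $\dim\Sigma-\theta_\J(F)\ge1$, where $F\in\Sigma$. In particular $\theta_\J(F)<s^2$.
\end{lemma}

\begin{proof}
Partition the Grassmannians $\Gr(a,U)$, $1\le a\le s$, into finitely many irreducible locally closed sets $\Sigma$ on which all $\dim(W_j\cap F)$ are constant. Every $\mu_y$ has a non-zero kernel, so one of the corresponding sets $X$ dominates $Y$.

The pairs $(F,w)$ with $F\in\Sigma$, $w\in\bigoplus_\J(W_j\cap F)$ and $\Span(w_j)=F$ form an open subset of a vector bundle over $\Sigma$. For each such pair the linear map $Y\to F\otimes K^\nu$, $y\mapsto\mu_y(w)$, is onto. Thus $X$ is a vector bundle over this open subset. It is irreducible, of dimension
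\[
\dim\Sigma+\sum_{j\in\J}\dim(W_j\cap F)+\dim Y-\nu a=\dim Y+\dim\Sigma-\theta_\J(F).
\]
Non-empty fibers have positive dimension because $w$ can be scaled. This also excludes $a=s$.
\end{proof}

The next lemma tells us when a block can be removed from a larger one.

\begin{lemma}\label{lem:removal}
Let $\J$ have integer weight and let $\J'$ be a block. Suppose that $\theta_\J(F)\ge s^2$ whenever $\theta_{\J'}(F)>0$. Then $\J\sqcup\J'$ is a block if and only if $\J$ is.
\end{lemma}

\begin{proof}
One direction is Lemma \ref{lem:elementary}(i). Suppose that $\J$ is not a block. Take $\Sigma$ and $X$ from Lemma \ref{lem:family}, and put $e=\dim\Sigma-\theta_\J(F)$ for $F\in\Sigma$. By hypothesis $\theta_{\J'}$ vanishes on $\Sigma$.

Let $\nu,\nu'$ be the two weights and $\hat Y=(K^{\nu+\nu'})^{\J\sqcup\J'}$. Let $\hat X$ consist of the triples $(F,w,\hat y)$ with $F\in\Sigma$, $w\in\bigoplus_{\J\sqcup\J'}(W_j\cap F)$ and $\hat y\in\hat Y$, such that $\mu_{\hat y}(w)=0$ and the $w_j$ with $j\in\J$ span $F$. As in the previous proof, $\hat X$ is irreducible of dimension
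\[
\dim\hat Y+\dim\Sigma-\theta_\J(F)-\theta_{\J'}(F)=\dim\hat Y+e.
\]
Take a general $y\in Y$ and a witness $y'$ for $\J'$, and let $\hat y$ consist of the vectors $(y_j,0)$ and $(0,y'_j)$. Over $\hat y$ we must have $w_j=0$ for $j\in\J'$. So the fiber of $\hat X$ over $\hat y$ is the fiber of $X$ over $y$, which is non-empty of dimension $e$. By the theorem on the dimension of fibers, the image of $\hat X$ has dimension at least $\dim\hat X-e=\dim\hat Y$. Hence a general point of $\hat Y$ is not a witness, and $\J\sqcup\J'$ is not a block.
\end{proof}

\begin{lemma}\label{lem:multiple}
If $\J$ is semistable of integer weight and $N\ge s^2$, then the disjoint union of $N$ copies of $\J$ is a block.
\end{lemma}

\begin{proof}
If some $F\ne0,U$ is tight, use Lemma \ref{lem:elementary}(iii) and induction on $s$. Otherwise $N\theta_\J(F)\ge s^2$ for all $F\ne0,U$, and Lemma \ref{lem:family} gives the claim.
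\end{proof}

\begin{lemma}\label{lem:rays}
Let $\A$ be an arrangement of non-zero subspaces and put $Q=s^22^ss^{s/2}$. The cone of semistable vectors in $\mathbb R^\A_{\ge0}$ is generated by finitely many integer vectors, each of which is a block of weight at most $Q$ and has at most $s$ non-zero coordinates.
\end{lemma}

\begin{proof}
Only finitely many of the inequalities $\theta_x(F)\ge0$ are distinct, so the cone is polyhedral. Let $x$ span an extreme ray and let $T$ be its support. By submodularity, the subspaces tight for $x$ are closed under sum and intersection, and $\delta_j$ vanishes on pairs of them for $j\in T$. Choose a maximal flag $C_0\subsetneq\dots\subsetneq C_q$ of tight subspaces. Every tight $F$ is then adapted, and \eqref{eq:flag} holds for $j\in T$.

Let $G=(g_{ij})$ be the $q\times\#T$ matrix of types. Tightness of the flag means that
\[
Gx=\nu(x)\,(s_1,\dots,s_q)^\top.
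\]
Suppose that $Gx'=0$ with $x'\in\mathbb R^T$. Then $\theta_{x'}$ vanishes on the flag, and by \eqref{eq:flag} on every subspace tight for $x$. So $x\pm\varepsilon x'$ lies in the cone for small $\varepsilon$, and $x'$ is a multiple of $x$. As $Gx\ne0$, we get $x'=0$.

Hence $\#T\le q\le s$, and $G$ has an invertible submatrix of size $\#T$. Let $d$ be the absolute value of its determinant. Hadamard's inequality gives $d\le\prod_i(s_i\sqrt s)\le2^ss^{s/2}$. Scale $x$ so that $\nu(x)=d$. Then $x$ is integral by Cramer's rule, and $s^2x$ is a block by Lemma \ref{lem:multiple}.
\end{proof}

For a subspace $F$, let $F^\circ\subset U^*$ be its annihilator.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[(i)] For every block $\J$ there is a subspace $N_\J\subset U\otimes U^*$ such that $\theta_\J(F)=0$ if and only if $F\otimes F^\circ\subset N_\J$.
\item[(ii)] For every semistable arrangement $\A$ there are subspaces $F_1,\dots,F_h$, $h\le s^2$, with the following property. If a block $\J$ satisfies $\theta_\J(F_i)\le\theta_\A(F_i)/s^6$ for all $i$, then $\theta_\J(F)\le\theta_\A(F)/(4s^2)$ for all $F$.
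\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a witness $y$, and regard $\Psi=\mu_y^{-1}$ as a map $U\otimes K^\nu\to U\otimes K^\J$. The induced map
\[
\Psi_F:F\otimes K^\nu\to(U/F)\otimes K^\J
\]
has kernel $\mu_y(\bigoplus(W_j\cap F))$, so $\rank\Psi_F=\theta_\J(F)$. For $\tau=v\otimes\varphi\in U\otimes U^*$ define $\Psi_\tau:K^\nu\to K^\J$ by $z\mapsto(\varphi\otimes\mathrm{id})\Psi(v\otimes z)$, and extend linearly in $\tau$. The matrix of $\Psi_F$ is made up of at most $s^2/4$ submatrices $\Psi_{v\otimes\varphi}$, where $v$ and $\varphi$ run through any bases of $F$ and $F^\circ$. So we may take $N_\J=\{\tau:\Psi_\tau=0\}$.

(ii) Choose $F_i$ successively, for as long as possible, so as to minimize $\theta_\A$ among all $F$ with $F\otimes F^\circ\not\subset\sum_{l<i}F_l\otimes F_l^\circ$. This stops after at most $s^2$ steps. Let $F\ne0,U$, and let $i$ be least with $F\otimes F^\circ\subset\sum_{l\le i}F_l\otimes F_l^\circ$. Then $\theta_\A(F_l)\le\theta_\A(F)$ for $l\le i$.

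Each element of $F\otimes F^\circ$ is a linear combination of at most $s^2$ pure tensors taken from the spaces $F_l\otimes F_l^\circ$ with $l\le i$. A pure tensor $\tau\in F_l\otimes F_l^\circ$ has $\rank\Psi_\tau\le\theta_\J(F_l)$. Since rank is subadditive,
\[
\theta_\J(F)\le\frac{s^2}4\cdot s^2\cdot\max_{l\le i}\theta_\J(F_l)\le\frac{\theta_\A(F)}{4s^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:types}
Let $\A$ be semistable, let $b\ge0$, and let $\mathcal F$ be a set of at most $s^2$ subspaces $F$ with $\theta_\A(F)\le b$. After deleting at most $s^32^sb$ indices, $\A$ can be partitioned into at most $2^s$ classes, on each of which $\dim W_j$ and all $\theta_j(F)$, $F\in\mathcal F$, are constant.
\end{lemma}

\begin{proof}
Start with the flag $0\subset U$. While some $F\in\mathcal F$ is not adapted, insert a new member of the form $C_{i-1}+(F\cap C_i)$. There are at most $s-1$ insertions. Submodularity and semistability give
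\[
\theta_\A\big(C_{i-1}+(F\cap C_i)\big)\le\theta_\A(C_{i-1})+\theta_\A(F\cap C_i)\le\theta_\A(C_{i-1})+\theta_\A(C_i)+b.
\]
So after $c$ insertions $\theta_\A\le(2^c-1)b$ on the flag. For the final flag, any $i$ and any $F\in\mathcal F$, we obtain
\[
\sum_{j\in\A}\delta_j(C_{i-1},F\cap C_i)\le\theta_\A(C_{i-1})+\theta_\A(F\cap C_i)\le2^sb.
\]
There are at most $s^3$ pairs $(i,F)$. Delete all $j$ for which one of these $\delta_j$ is non-zero, and group the other indices by type. The claim follows from \eqref{eq:flag}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}
Part (a) follows from Lemma \ref{lem:elementary}(i) and Proposition \ref{prp:jacobian}. For part (b) we first prove, for all arrangements and in every characteristic, that
\begin{equation}\label{eq:atom}
\text{every atom has weight at most }R(s).
\end{equation}
Suppose that $\A$ is an atom of larger weight. It has no zero member, since such a member could be split off. By Lemmas \ref{lem:elementary}(i) and \ref{lem:rays} we can write
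\begin{equation}\label{eq:fractional}
(1,\dots,1)=\sum_\alpha\lambda_\alpha x^\alpha,\qquad\lambda_\alpha>0,
\end{equation}
where each $x^\alpha$ is a non-zero block of weight at most $Q$ with at most $s$ non-zero coordinates. Taking weights gives
\begin{equation}\label{eq:mass}
\sum_\alpha\lambda_\alpha>R(s)/Q=20\,s^{13}4^s.
\end{equation}
Let $F_1,\dots,F_h$ be the subspaces that Lemma \ref{lem:test}(ii) provides for $\A$.

\emph{Step 1.} We set aside indices that can stand in for repeated ones. The \emph{scale} of a positive integer $c$ is the power of two $t$ with $t/2<c\le t$. The coordinates of the $x^\alpha$ are at most $sQ$, so at most $\log_2(sQ)+2\le3s^2$ scales occur among them.

For each such $t$ apply Lemma \ref{lem:types} to
\[
\mathcal F_t=\{F_i:\theta_\A(F_i)\le2s^8t\}.
\]
In each resulting class choose $st$ disjoint, possibly empty, subsets one after another, and call them \emph{reserves}. Each is chosen so that its Pl\"ucker vectors form a basis of the span of the Pl\"ucker vectors of the members of the class not yet chosen. Let $\E_t$ consist of the deleted indices and all the reserves. A reserve has at most $2^s$ elements, so
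\[
\#\E_t\le2s^{11}2^st+s4^st\le3s^{11}4^st.
\]
If $j\notin\E_t$, then $[W_j]$ lies in the span of each of the $st$ reserves of its class.

\emph{Step 2.} We claim that one of the $x^\alpha$, call it $x$, satisfies:
\begin{enumerate}
\item[(A)] $\theta_x(F_i)\le\theta_\A(F_i)/(2s^6)$ for all $i$;
\item[(B)] if $x_j>0$ has scale $t$, then $j\notin\E_t$.
\end{enumerate}
By \eqref{eq:fractional}, $\theta_\A(F_i)=\sum\lambda_\alpha\theta_{x^\alpha}(F_i)$, and all terms are non-negative. So the $\lambda_\alpha$ for which (A) fails add up to at most $s^2\cdot2s^6$. Likewise $\sum\lambda_\alpha x^\alpha_j=1$, so for given $j$ and $t$ the $\lambda_\alpha$ with $x^\alpha_j>t/2$ add up to at most $2/t$. Hence the $\lambda_\alpha$ for which (B) fails add up to at most
\[
\sum_t\frac2t\,\#\E_t\le18\,s^{13}4^s.
\]
The claim now follows from \eqref{eq:mass}.

\emph{Step 3.} We turn $x$ into a subset of $\A$. Go through the indices $j$ in the support of $x$ in order of increasing $x_j$, and replace the $x_j$ copies of $W_j$ one at a time. Suppose that a copy of $W_j$ is next, and let $t$ be the scale of $x_j$. Fewer than $sx_j\le st$ replacements have been made so far. So one of the reserves of the class of $j$ at scale $t$ contains no index used in an earlier replacement. By (B) and Lemma \ref{lem:elementary}(ii), we can replace the copy by a member of this reserve and still have a block. At the end we have a subset $\J\subset\A$ that is a block of weight $\nu(x)$.

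Fix $i$, and consider the effect on $\theta(F_i)$ of replacing all copies of one $W_j$, where $x_j$ has scale $t$. If $F_i\in\mathcal F_t$, there is no change. Otherwise the change is at most $st<\theta_\A(F_i)/(2s^7)$, because each replacement preserves dimension and so contributes at most $s$. There are at most $s$ indices $j$. With (A) we get
\[
\theta_\J(F_i)\le\theta_x(F_i)+\frac{\theta_\A(F_i)}{2s^6}\le\frac{\theta_\A(F_i)}{s^6}.
\]

\emph{Step 4.} By Lemma \ref{lem:test}(ii),
\[
\theta_{\A\setminus\J}(F)=\theta_\A(F)-\theta_\J(F)\ge(4s^2-1)\,\theta_\J(F)
\]
for all $F$. As $\theta_\J$ takes integer values, $\theta_{\A\setminus\J}(F)\ge s^2$ whenever $\theta_\J(F)>0$. So $\A\setminus\J$ is a block by Lemma \ref{lem:removal}. Since $0<\nu(\J)\le Q<\nu(\A)$, the arrangement $\A$ is not an atom. This proves \eqref{eq:atom}.

\emph{Step 5.} By \eqref{eq:atom}, an atom $\Omega_\J$ has at most $sR(s)$ columns, and each of them misses at most $s$ rows. Up to sign and renaming of the variables, the atoms in characteristic zero and corank $s$ thus give finitely many non-zero integer polynomials $D_\J$. Choose $p(s)$ so that none of them vanishes modulo a larger prime.

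Let $k$ be as in (b) and let $\Omega$ be a base over $k$. By Proposition \ref{prp:jacobian}, $\Omega$ is a block in characteristic zero, so there it can be partitioned into atoms. These have weight at most $R(s)$, and they are blocks over every field allowed in (b). Together with (a) this proves both assertions of (b). \qed

\subsection{Proof of Proposition \ref{prp:lower}}\label{subsec:lower}
Let $\Delta(s)$ be the largest degree of a regular multi-hypergraph on $[s]$ with no proper non-empty regular subhypergraph. Alon \& Vu \cite{AV97} proved that $\Delta(s)=s^{(1/2+o(1))s}$. Let $e_1,e_2,\dots$ be the edges of an extremal example. Put $r=\Delta(s)$, $m=r+s$ and $A_j=[s]\setminus e_j$, and append columns with $e_j=\emptyset$ until $n\ge m$. Then $\sum(\#\omega_j-r)=\sum\#e_j=rs$, so $\#\Omega=r(m+n-r)$.

In the coordinates $u_1,\dots,u_s$ on $U$, the space $W_j$ is the coordinate subspace of $e_j$. For $\J\subset[n]$ of weight $\nu$, the map $\mu_y$ is therefore bijective if and only if $(y_j:j\in\J,\ i\in e_j)$ is a basis of $K^\nu$ for each $i\in[s]$. So $\J$ is a block of weight $\nu$ exactly when $(e_j)_{j\in\J}$ is $\nu$-regular. Thus $\Omega$ is a base, and in any partition into blocks all non-empty edges lie in one block, of weight $\Delta(s)$. \qed

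\subsection{Proof of Proposition \ref{prp:algorithm}}\label{subsec:algorithm}
By Theorem \ref{thm:main} we may work in characteristic zero. Below, \emph{bounded} means bounded by a computable function of $s$. We maintain a base $B$ together with a partition into atoms. Initially $B=\{(i,j):\min\{i,j\}\le r\}$, and each column is an atom.

\emph{Step 1.} Given $e\notin B$ and $e'\in B$, we decide whether $B'=(B\cup\{e\})\setminus\{e'\}$ is a base, and if so we partition it into atoms. We may assume that every column of $B'$ has at least $r$ entries. Let $\J_0$ be the union of the one or two atoms of $B$ that contain the columns of $e$ and $e'$. In the arrangement of $B'$ it has integer weight at most $2R(s)$, so $\theta_{\J_0}\ge-2sR(s)$. The other atoms are unchanged.

Perform $c=\lceil2sR(s)\rceil+s^2$ rounds. In each round scan the unchanged atoms not yet selected. Select an atom if its subspace from Lemma \ref{lem:test}(i) does not contain the intersection of the subspaces selected earlier in the same round, the empty intersection being $U\otimes U^*$. A round selects at most $s^2$ atoms. Let $\J$ be the union of $\J_0$ and all selected atoms, and let $\J'$ be the block formed by the others.

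Suppose that $\theta_{\J'}(F)>0$. Then $F$ is not tight for some unselected atom. By Lemma \ref{lem:test}(i), each round selects an atom for which $F$ is not tight. Hence $\theta_\J(F)\ge c-2sR(s)\ge s^2$. By Lemma \ref{lem:removal} and Proposition \ref{prp:jacobian}, $B'$ is a base if and only if $\J$ is a block. The size of $\J$ is bounded, so we can expand $D_\J$ and, if it is non-zero, partition $\J$ into atoms by exhaustive search.

For the witness of an atom we use a tuple of new variables. Each of the at most $cn$ containment tests then involves at most $s^2+1$ atoms. After renaming the rows, it is a linear algebra problem of bounded size over a field of rational functions in boundedly many variables over $\mathbb Q$.

\emph{Step 2.} Go through the elements $e\in\Omega$. If $e\notin B$, use Step 1 to look for an $e'\in B\setminus\Omega$ that can be exchanged for $e$, and make the exchange if there is one. If there is none, the fundamental circuit of $e$ lies in $\Omega$, so $e$ is spanned by $B\cap\Omega$. The set $B\cap\Omega$ only grows, and at the end its size is the rank of $\Omega$. If $\Omega$ is a base, we end with $B=\Omega$. Step 1 is used at most $(mn)^2$ times. \qed

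\begin{remark}\label{rem:birigidity}
The bipartite rigidity matroid $\mathcal B_{m,n}(a,b)$ \cite{KNN16,BDGGL24} is the linear matroid whose relations are those in the proof of Proposition \ref{prp:jacobian}, with $b_i\in K^a$ and $y_j\in K^b$. Its bases are therefore the blocks of weight $b$, with $a$ in place of $r$ in Definition \ref{dfn:block}. Hence \eqref{eq:atom} and the algorithm above apply to it with $s=m-a$, in any fixed characteristic. This extends \cite[Theorem 1.2]{BDGGL24} from $m-a\le3$ to every fixed value of $m-a$.
\end{remark}

\subsection{Proof of Proposition \ref{prp:four}}\label{subsec:four}
We show, in every characteristic, that for $s\le4$ a semistable arrangement of integer weight is a block (Steps 1 and 2). We then show that, if all $\#A_j\le4$, conditions (1)--(3) express semistability of the arrangement of $\Omega$ (Step 3). These conditions do not involve the field, so the result follows from Lemma \ref{lem:elementary}(i) and Proposition \ref{prp:jacobian}.

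\emph{Step 1.} Suppose that $\J$ is semistable of integer weight $\nu$ and is not a block, with $s\le4$ as small as possible. By Lemma \ref{lem:elementary}(iii), $\theta_\J(F)\ge1$ for all $F\ne0,U$. Take $a,\Sigma,X$ from Lemma \ref{lem:family}. Choose $(F,w,y)\in X$ such that $\mu_y$ has the largest possible rank and any $\nu$ of the $y_j$ are independent.

If $a=1$, the $y_j$ with $w_j\ne0$ are dependent. So more than $\nu$ of the $W_j$ contain $F$, and $\theta_\J(F)<0$, which is impossible.

Suppose that $a=s-1$. We have $\mu_z(w)\in\im\mu_y$ for all $z\in Y$, since otherwise $\mu_{y+\varepsilon z}$ would have larger rank than $\mu_y$ for general $\varepsilon$. Thus $F\otimes K^\nu\subset\im\mu_y$. A non-zero functional that vanishes on $\im\mu_y$ therefore has the form $\varphi\otimes\psi$ with $\ker\varphi=F$. Then $\psi(y_j)=0$ whenever $W_j\not\subset F$, and so $\theta_\J(F)=\#\{j:W_j\not\subset F\}-\nu<0$. This is impossible too. Hence $s=4$ and $a=2$.

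\emph{Step 2.} For $F\in\Sigma$ write $a_j=\dim(W_j\cap F)$ and $\theta=\theta_\J(F)$, so that $1\le\theta<\dim\Sigma$. Let $\kappa$ be the number of distinct subspaces $W_j$ with $a_j=1$. We claim that
\begin{equation}\label{eq:kappa}
\kappa\ge\theta+4.
\end{equation}
Consider the tuples $v\in(K^2)^\J$ that span $K^2$, have $v_j=0$ if $a_j=0$, and have $v_j,v_l$ linearly dependent if $a_j=1$ and $W_j=W_l$. They form a variety of dimension at most $\sum a_j+\kappa$. The pairs $(v,y)$ with $\sum v_j\otimes y_j=0$ thus form a variety of dimension at most $\dim Y+\kappa-\theta$. This variety dominates $Y$, as we see by writing points of $X$ in a basis of $F$. The group $\mathrm{GL}_2$ acts freely on the fibers, and \eqref{eq:kappa} follows.

For the rest of this step we use projective language, so that $\Sigma$ is a family of lines in $\mathbb P^3$. Suppose that they all lie in a plane $\Pi$, or all pass through a point $O$. Then $\dim\Sigma=2$ and $\theta=1$, and $\Sigma$ is dense in the family of all such lines $F'$. Semicontinuity gives $\dim(W_j\cap F')\ge a_j$. Since $\theta_\J(F')\ge1$, equality holds for all $j$ and $F'$. In the first case this forces $W_j\cap\Pi\in\{0,\Pi\}$, so every $a_j$ is even. In the second case the image of each $W_j$ in $U/O$ is zero or everything, so every $\dim W_j-a_j$ is even. Either way
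\[
\theta=2\nu-\sum_ja_j=\sum_j(\dim W_j-a_j)-2\nu
\]
is even, a contradiction.

Consequently no point $W_j$ lies on $F$, no line $W_j$ equals $F$, and no plane $W_j$ contains $F$. So every $\theta_j(F)$ is non-negative, and it equals $1/2$ for planes. There are thus at most $2\theta$ planes among the $W_j$. Let $c$ be the number of distinct lines $W_j$ that meet $F$. They are pairwise skew, because $\Sigma$ is irreducible and a transversal of two distinct coplanar lines lies in their plane or passes through their common point. The transversals of one, two or three skew lines form a family of dimension three, two or one. Hence $c\le2$ and $\dim\Sigma\le4-c$. Now \eqref{eq:kappa} gives $\theta+4\le\kappa\le c+2\theta$. So $\theta\ge4-c\ge\dim\Sigma$, a contradiction.

\emph{Step 3.} Let $s=4$ and $\#A_j\le4$ for all $j$. Write $V_A=\Span(u_i:i\in A)$, and let $\rho_F(A)$ be the dimension of the image of $V_A$ in $F^*$. Then
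\[
\theta_{[n]}(F)=\sum_{j\in[n]}\rho_F(A_j)-(n-r)\dim F.
\]
We use the genericity of $u$ in two ways. Any four of the $u_i$ are independent. Also, consider a condition on pairs $(F,u)$, defined over the prime field, which for each fixed $F\in\Gr(a,U)$ has codimension greater than $a(4-a)$. Then our $u$ does not satisfy it for any $F$.

\emph{i) $\dim F=1$.} The set $\I=\{i:u_i|_F=0\}$ has at most three elements, and every $3$-element set arises in this way. We have $\theta_{[n]}(F)=r-\#\{j:A_j\subset\I\}$. So these inequalities are equivalent to (1).

\emph{ii) $\dim F=2$.} Let $L=\{i:u_i|_F=0\}$, and let the $P_l$ be the classes of proportional non-zero forms $u_i|_F$. Then $\rho_F(A_j)$ is the $j$th term in (2). We have $\#L+\#P_l\le3$, since $V_{L\cup P_l}\ne U^*$. For fixed $F$ this pattern has codimension $2\#L+\sum(\#P_l-1)$, which must therefore be at most $4$. Thus (2) implies $\theta_{[n]}(F)\ge0$.

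Conversely, take $L$ and $P_l$ as in (2). There is a line in $\mathbb P(U^*)$ that contains the points $u_i$ for $i\in L$, meets the line $V_{P_l}$ if $\#P_l=2$, and lies in the plane $V_{P_l}$ if $\#P_l=3$. Indeed, the most that can be prescribed is two points, a point and two lines, two planes, a plane and two lines, or four lines. If this line is $F^\circ$, then $\rho_F(A_j)$ is at most the $j$th term in (2). So semistability implies (2).

\emph{iii) $\dim F=3$.} Write $F=\ker v$. Since $\sum\#A_j=4(n-r)$, we have
\[
\theta_{[n]}(F)=n-r-\#\{j:v\in V_{A_j}\}.
\]
For $\mathcal C$ as in (3), the spaces $V_C$ have a common non-zero vector. So semistability implies (3). For the converse, let $\mathcal C$ be the family of minimal sets $C$ with $v\in V_C$. It suffices to show that $\sum_{C\in\mathcal C}(4-\#C)\le3$.

Distinct members satisfy $\#(C\cup C')\ge5$, since otherwise $V_C\cap V_{C'}=V_{C\cap C'}$. If the sum exceeds $3$, then $\mathcal C$ therefore contains either a pair and two triples disjoint from it, or four triples. Any two of the triples share at most one element. We show that for fixed $v$ either situation has codimension at least $4$, which rules it out. The images of the $u_i$, $i\in C$, form a minimal dependent set in the $3$-dimensional space $U^*/Kv$.

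Suppose that our three or four sets can be ordered so that each has an element outside the earlier ones. The image of that element of $C$ is confined to the span of the images of the others. This imposes $4-\#C$ conditions, hence $4$ in total. Such an order exists unless we have four triples, each of which meets the other three in its three different elements. In that case the triples span four lines in $\mathbb P(U^*/Kv)$, which are distinct because any five of the $u_i$ span $U^*$. The six points involved are the pairwise intersections of these lines. They depend on $8$ parameters instead of $12$, so the codimension is again at least $4$. \qed

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:three}
Let $s=3$. For a block with a fixed witness $y$, the determinant of $\mu_y$ is a multilinear $\mathrm{SL}(U)$-invariant of the $[W_j]$, which are scalars, vectors and covectors. By the first fundamental theorem of invariant theory \cite{DCP76}, it is a linear combination of products of pairings, determinants of three vectors and determinants of three covectors. One of these products is non-zero, and its factors split the block into smaller blocks. So the only atom of weight greater than $1$ consists of three columns, each missing one entry, in three different rows. Its weight is $2$. In corank three this is the only part that has to be added to those of \cite{Tsa24}.
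\end{example}

\begin{example}
Nicklasson \& Tsakiris \cite[Section 3]{NT25} give a base with $r=4$ and $m=n=9$ that has no partition into relaxed $(1,4,9)$-SLMF's. Its missing sets are
\[
123,\ 125,\ 147,\ 346,\ 268,\qquad458,\ 378,\ 567,\ 9.
\]
The first five columns and the last four form two blocks of weight $2$. For the first, specialize the $u_i$ to the five coordinate forms according to the classes $1\,|\,2\,|\,35\,|\,48\,|\,67$. For the second use the classes $5\,|\,7\,|\,8\,|\,34\,|\,69$. In both cases the $W_j$ become the coordinate subspaces of a $2$-regular hypergraph on five vertices. As in Section \ref{subsec:lower}, $D_\J\ne0$ in every characteristic. The two blocks share rows, but they are checked independently.
\end{example}

\begin{example}
Let $r=3$ and $m=n=7$, with missing sets
\[
123,\ 123,\ 12,\ 45,\ 45,\ 67,\ 67.
\]
Then $\#\Omega=33=\dim\M(3,7\times7)$, and conditions (1) and (3) of Proposition \ref{prp:four} hold. For $L=\emptyset$ and the partition $123\,|\,45\,|\,67$, the sum in (2) equals $7$, which is less than $8$. So $\Omega$ is not a base.
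\end{example}

\begin{thebibliography}{BDGGL24}

\bibitem[AB86]{AB86}
N.~Alon and K.~A. Berman, \emph{Regular hypergraphs, Gordon's lemma, Steinitz' lemma and invariant theory}, J. Combin. Theory Ser. A \textbf{43} (1986), 91--97.

\bibitem[AV97]{AV97}
N.~Alon and V.~H. Vu, \emph{Anti-Hadamard matrices, coin weighing, threshold gates and indecomposable hypergraphs}, J. Combin. Theory Ser. A \textbf{79} (1997), 133--160.

\bibitem[BCCT08]{BCCT08}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

\bibitem[BCDZ25]{BCDZ25}
J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang, \emph{From random to explicit via subspace designs with applications to local properties and matroids}, arXiv:2510.13777 (2025).

\bibitem[BDGGL24]{BDGGL24}
J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi, and M.~Larson, \emph{Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes}, arXiv:2405.00778 (2024).

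\bibitem[Ber17]{Ber17}
D.~I. Bernstein, \emph{Completion of tree metrics and rank 2 matrices}, Linear Algebra Appl. \textbf{533} (2017), 1--13.

\bibitem[BV88]{BV88}
W.~Bruns and U.~Vetter, \emph{Determinantal Rings}, Springer, 1988.

\bibitem[DCP76]{DCP76}
C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[DM17]{DM17}
H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem[KNN16]{KNN16}
G.~Kalai, E.~Nevo, and I.~Novik, \emph{Bipartite rigidity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5515--5545.

\bibitem[KTT15]{KTT15}
F.~J. Kir\'aly, L.~Theran, and R.~Tomioka, \emph{The algebraic combinatorial approach for low-rank matrix completion}, J. Mach. Learn. Res. \textbf{16} (2015), 1391--1436.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki, \emph{A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph}, Algorithmica \textbf{7} (1992), 583--596.

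\bibitem[NT25]{NT25}
L.~Nicklasson and M.~C. Tsakiris, \emph{On the determinantal matroid}, arXiv:2502.18222 (2025).

\bibitem[PR03]{PR03}
M.~Popa and M.~Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003), 625--663.

\bibitem[SC10]{SC10}
A.~Singer and M.~Cucuringu, \emph{Uniqueness of low-rank matrix completion by rigidity theory}, SIAM J. Matrix Anal. Appl. \textbf{31} (2010), 1621--1641.

\bibitem[Tsa24]{Tsa24}
M.~C. Tsakiris, \emph{Results on the algebraic matroid of the determinantal variety}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2002.05082.

\bibitem[Tyo26]{Tyo26}
M.~Tyomkyn, \emph{Generic tensor products are not maximal}, arXiv:2610.37616 (2026).

\bibitem[Val10]{Val10}
S.~I. Valdimarsson, \emph{The Brascamp--Lieb polyhedron}, Canad. J. Math. \textbf{62} (2010), 870--888.

\end{thebibliography}

\end{document}
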